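\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Characters of spin quiver Hecke algebras]
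{Irreducible characters of spin quiver Hecke algebras\\ for orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37}

\begin{abstract}
The irreducible representations of the spin quiver Hecke algebras for $osp(1|2n)$ are indexed by dominant words. We show that, in characteristic zero, the dual canonical basis gives the characters for all dominant words with $m$ odd letters if and only if $n\le 2$ or $m\le 3$. For $n\ge 3$ we also compute an infinite family of irreducible characters beyond this range, in every characteristic other than two. They are governed by Gaussian binomial coefficients at $-1$.
\end{abstract}

\maketitle

\section*{Introduction}

The quiver Hecke algebras, or KLR algebras, of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} categorify halves of quantum groups. In finite type, Kleshchev and Ram \cite{KR} obtained their irreducible representations as heads of standard modules indexed by words. Such a classification does not say how large the irreducible representations are. For symmetric Cartan matrices and in characteristic zero, Varagnolo--Vasserot \cite{VV} and Rouquier \cite{Rou} showed by geometric methods that the irreducible characters form the dual canonical basis.

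Spin quiver Hecke algebras were defined by Kang, Kashiwara and Tsuchioka \cite{KKT}, and their categorification theorems are due to Hill--Wang \cite{HW} and Kang--Kashiwara--Oh \cite{KKO}. For $osp(1|2n)$, Christodoulopoulou and Lee \cite{CL} proved that the irreducible representations are the heads $L(\bi)$ of standard modules $\Delta(\bi)$, where $\bi$ runs over the dominant words. Kleshchev and Livesey \cite{KlL} later developed cuspidal systems in the affine type $A_{2n}^{(2)}$, which contains this case.

The dual canonical basis $\{b^*_\bi\}$ is indexed by the same words, and one would like to complete the theorem of \cite{CL} by the formula
\[ \ch_q L(\bi)=b^*_\bi . \tag{$*$}\]
At $q=1$, and through the isomorphisms of \cite{KKT}, this is Leclerc's conjecture on affine Hecke--Clifford superalgebras \cite[\S 7.3]{Lec}. It does not hold in general, since Tsuchioka found by computer that canonical bases of type $B$ can fail to be positive; see \cite{CKW}. As far as we know, his examples require $n\ge4$.

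In this paper, we find the exact range of $(*)$ in terms of the rank $n$ and the number $m$ of odd letters. Our main result (Theorem \ref{thm-main}) says that, in characteristic zero, \emph{$(*)$ holds for all dominant words with $m$ odd letters if and only if $n\le2$ or $m\le3$.} The same condition decides whether these characters agree with those of the ordinary KLR algebra of type $B_n$. A disagreement between the two kinds of algebras had been observed in \cite{KKT}, in type $A_2^{(2)}$ and characteristic $3$. For $m\le3$, the rank and the numbers of even letters are unrestricted. The proof compares the spin algebra with KLR algebras of trees, through subalgebras like those of Webster \cite{Web} and of \cite{KLSY}.

Beyond this range, we compute the characters of the modules $L((233)^k(12)^k)$ for $osp(1|6)$ over any field of characteristic other than two (Theorem \ref{thm-family}). These modules correspond to the powers of Leclerc's imaginary vector \cite{Lec2}. The answer involves Gaussian binomial coefficients at $-1$, where the ordinary KLR algebra gives ordinary binomial coefficients. We use intersection forms, in the spirit of Williamson \cite{Wil}. Monomials attached to imaginary vectors, and their norms, have been studied by Baumann \cite{Bau} and R\"ohrich \cite{Roh}.

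We do not determine the remaining characters with $n\ge3$ and $m\ge4$. A natural next question is whether the pattern of Theorem \ref{thm-family} accounts for all of them when $n=3$.

The paper is organized as follows. Sections \ref{sec-canonical} and \ref{sec-spin} collect the facts we need on canonical bases and spin quiver Hecke algebras. Section \ref{sec-two} treats the elementary case $n\le2$, and Section \ref{sec-three} proves $(*)$ for $m\le3$. The last section contains the computation for $osp(1|6)$ and the main theorem.

\section{Quantum shuffles and canonical bases}\label{sec-canonical}

\subsection{Root data}
Let $I=\{1,\dots,n\}$, and call $n$ the \emph{odd letter}. We put $(\alpha_i,\alpha_i)=4$ for $i<n$, $(\alpha_n,\alpha_n)=2$, $(\alpha_i,\alpha_{i+1})=-2$, and $(\alpha_i,\alpha_j)=0$ for $|i-j|>1$. Let $\f$ be Lusztig's algebra of this datum of type $B_n$ over $\mathbb Q(q)$, with generators $\theta_i$. It has an integral form $\f_{\mathcal A}$ over $\mathcal A=\Z[q,q^{-1}]$, a bar involution, a canonical basis $\B$, and a symmetric form with $(\theta_i,\theta_i)=(1-q^{(\alpha_i,\alpha_i)})^{-1}$. We write $[h]=(q^h-q^{-h})/(q-q^{-1})$.

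By \cite[14.2]{Lus}, we have $(b,b')\in\delta_{b,b'}+q\Z[[q]]$ for $b,b'\in\B$. Looking at the lowest power of $q$ in the coefficients of $x$ gives the following.

\begin{Lem}\label{lem-norm}
Let $x\in\f_{\mathcal A}$ be bar-invariant with $(x,x)\in\Z[[q]]$. Then the coefficient of $b\in\B$ in $x$ is the constant term of $(x,b)$. If $(x,x)\in1+q\Z[[q]]$, then $x\in\pm\B$.
\end{Lem}

The form on monomials is a sum over permutations. Grouping these into double cosets, one obtains the standard formula
\begin{equation}\label{eq-form}
\Big(\prod_r\theta_{i_r}^{(a_r)},\ \prod_s\theta_{j_s}^{(b_s)}\Big)\in\sum_{(m_{rs})}q^{D}\,\big(1+q\N[[q]]\big).
\end{equation}
Here $(m_{rs})$ runs over the matrices over $\N$ with row sums $a_r$, column sums $b_s$, and $m_{rs}=0$ for $i_r\ne j_s$. The exponent is
\[ D=-\sum_{r<r',\ s>s'}(\alpha_{i_r},\alpha_{i_{r'}})\,m_{rs}m_{r's'}-\sum\tfrac12(\alpha_{i_r},\alpha_{i_r})\,m_{rs}m_{r's'},\]
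where the last sum is over unordered pairs of distinct positions in a common row or column.

\subsection{Dominant words and the dual canonical basis}
For a word $\bj=j_1\cdots j_d$, put $\theta_\bj=\theta_{j_1}\cdots\theta_{j_d}$. We identify $\phi$ in the graded dual $\f^*$ with $\sum_\bj\langle\theta_\bj,\phi\rangle\,\bj$, so that the product of $\f^*$ is the quantum shuffle product. At $q=1$, the dual of $\f_{\mathcal A}$ specializes to the ring $\C[N]$ of functions on the maximal unipotent group of type $B_n$. In terms of the simple root subgroups $\mathsf x_i(t)$, we have
\begin{equation}\label{eq-chart}
\phi\big(\mathsf x_{i_1}(t_1)\cdots \mathsf x_{i_l}(t_l)\big)=\sum_{a_1,\dots,a_l}\langle\theta_{i_1}^{(a_1)}\cdots\theta_{i_l}^{(a_l)},\phi\rangle\,t_1^{a_1}\cdots t_l^{a_l}.
\end{equation}

Order words lexicographically, with $1\prec\dots\prec n$. The dominant Lyndon words are $(i,\dots,j)$ for $i\le j$ and $(i,\dots,n,n,\dots,j)$ for $i<j$. A \emph{dominant word} is a non-increasing concatenation of these, and $\mathcal W^+$ denotes the set of dominant words. Let $E^*_\bi$ ($\bi\in\mathcal W^+$) be the dual PBW basis. By \cite{Lec}, the basis $\B^*$ dual to $\B$ consists of the unique vectors
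\begin{equation}\label{eq-dcb}
b^*_\bi\in E^*_\bi+\sum_{\bj\prec\bi}q\Z[q]\,E^*_\bj
\end{equation}
in which every word has a bar-invariant coefficient. The largest word of $b^*_\bi$ and of $E^*_\bi$ is $\bi$.

Let $e_i$ be the operator which deletes a final letter $i$ and kills the other words. For $\phi\ne0$, put $e_i^{\rm top}\phi=e_i^{(r)}\phi$, where $r$ is maximal with $e_i^r\phi\neq0$. The basis $\B^*$ is stable under $e_i^{\rm top}$ \cite[14.3.2]{Lus}.

\section{Spin quiver Hecke algebras}\label{sec-spin}

\subsection{The polynomial representation}
Let $\K$ be a field with $\operatorname{char}\K\ne2$. Fix $\alpha=\sum c_i\alpha_i$ and put $m=c_n$. Let $\mathrm{Pol}$ be the algebra generated by central variables $y_{i,a}$ ($i<n$, $1\le a\le c_i$) of degree $4$ and pairwise anticommuting variables $x_1,\dots,x_m$ of degree $2$. In a word of weight $\alpha$, the $a$-th letter $i$ carries the variable $y_{i,a}$, or $x_a$ if $i=n$. The usual divided differences act on each family $y_{i,\bullet}$. On the $x$'s we have the odd divided differences
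\[ \partial_a(x_b)=\delta_{a,b}+\delta_{a+1,b},\qquad \partial_a(fg)=\partial_a(f)g+s_a(f)\partial_a(g),\qquad s_a(x_b)=-x_{s_a(b)}.\]

The spin quiver Hecke algebra $\cH^-(\alpha)$ acts faithfully on $\bigoplus_\bj\mathrm{Pol}\,e(\bj)$, the sum being over the words of weight $\alpha$ \cite{KKT,HW}. It is generated by the projections $e(\bj)$, the variables, and the crossings $\tau_re(\bj)$. The crossing maps the summand of $\bj$ to that of $s_r\bj$, and it is given as follows.
\begin{itemize}
\item If $j_r=j_{r+1}$, it is the divided difference in the two variables.
\item If $|j_r-j_{r+1}|=1$ and $j_{r+1}\equiv n-1 \pmod 2$, it is multiplication by the difference of the two variables, with $x_a$ replaced by $x_a^2$.
\item Otherwise it is the identity.
\end{itemize}
Its degree is $-(\alpha_{j_r},\alpha_{j_{r+1}})$. Other orientations and signs give isomorphic algebras. The \emph{basis theorem} says that $e(\bj)\cH^-(\alpha)e(\bk)$ is free over $\mathrm{Pol}$ on the products of crossings along chosen reduced expressions of the permutations taking $\bk$ to $\bj$. With commuting $x_a$ and ordinary divided differences, we obtain the KLR algebra $\cH^+(\alpha)$ of type $B_n$.

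We recall some properties of the odd nilHecke algebra on $h$ strands \cite{EKL}, all of which have the usual even counterparts. Let $\partial_{\max}$ be the operator of the longest permutation. Then $\partial_{\max}(x_2x_3^2\cdots x_h^{h-1})=\pm1$, and $\partial_{\max}$ generates the unit ideal. The $\partial_a$ are right linear over their common kernel, and $\partial_a$ commutes with any polynomial in the squares which is symmetric in $x_a^2,x_{a+1}^2$. The algebra is a graded matrix algebra of size $h!$. Hence, if it acts by endomorphisms on a graded projective module $X$, then
\begin{equation}\label{eq-split}
X\cong[h]!\,Y\qquad\text{and}\qquad\partial_{\max}=\iota\pi,
\end{equation}
where $\iota:Y\to X$ is a split injection, $\pi:X\to Y$ is a split surjection, and $\deg\iota=\deg\pi$. For variables of degree $4$, replace $q$ by $q^2$ in $[h]!$. We write $\partial_{a|b}$ for the block crossing such that $\partial_{\max}$ is $\pm\partial_{a|b}$ times the longest operators on the first $a$ and on the last $b$ variables.

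\subsection{Categorification}
Modules are $\Z$-graded, and $\Hom$ includes maps of all degrees. Projective modules are finitely generated right modules, so that composition of maps is multiplication in the algebra. The anti-automorphism fixing the generators defines a duality and a symmetric bilinear form on projective modules. For self-dual modules, the form is $(X,X')=\dim_q\Hom(X,X')$. The character of a finite-dimensional left module $V$ is $\ch_qV=\sum_\bj(\dim_qe(\bj)V)\,\bj$, and $\ch_1V$ is its value at $q=1$.

\begin{Thm}[\cite{KKO}]\label{thm-cat}
The Grothendieck group of projective $\cH^-$-modules is $\f_{\mathcal A}$, with $e(\bj)\cH^-$ corresponding to $\theta_\bj$. The irreducible characters form the basis dual to that of the indecomposable projectives. The set of bar-invariant irreducible characters is stable under $e_i^{\rm top}$. If $\phi$ belongs to it and $e_i\phi=0$, then for every $r\ge0$ it contains an element $\phi'$ with $e_i^{\rm top}\phi'=e_i^{(r)}\phi'=\phi$.
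\end{Thm}

The duality induces the bar involution, and the two forms agree by the basis theorem. We use the same symbol for a monomial in divided powers and for the corresponding projective module. The character of an induced module $V\circ V'$ is the shuffle product of the characters. All of this also holds for $\cH^+$ \cite{KL}.

\subsection{Standard modules}
Let $\bi\in\mathcal W^+$. The standard module $\Delta(\bi)$ of \cite{CL} is, up to a shift, induced from the cuspidal modules of the Lyndon factors of $\bi$. These have characters $(i,\dots,j)$ and $[2](i,\dots,n,n,\dots,j)$. Hence $\ch_q\Delta(\bi)=E^*_\bi$, as for $\cH^+$ in \cite{KR}.

\begin{Thm}[\cite{CL}]\label{thm-CL}
The supermodule $\Delta(\bi)$ has an irreducible head $L(\bi)$, and $e(\bi)L(\bi)\cong e(\bi)\Delta(\bi)$. Up to shifts, every irreducible graded supermodule is isomorphic to exactly one $L(\bi)$.
\end{Thm}

We denote by $L^+(\bi)$ the corresponding irreducible $\cH^+$-module of \cite{KR}. The paper \cite{CL} uses supercharacters and the dual canonical basis for $osp(1|2n)$ from \cite{CHW}. The next lemma, a form of the twistor of \cite{CFLW}, allows us to ignore parity.

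\begin{Lem}\label{lem-parity}
The $L(\bi)$ are also, up to shifts, the irreducible graded modules, and $\ch_qL(\bi)$ is bar-invariant. We have $\ch_qL(\bi)=b^*_\bi$ if and only if the supercharacter of $L(\bi)$ is the dual canonical vector for $osp(1|2n)$ indexed by $\bi$.
\end{Lem}

\begin{proof}
Let $\nu(\bj)$ be the number of pairs $r<s$ with $j_r=j_s+1$. One checks on generators that an element of $e(\bj)\cH^-e(\bk)$ of parity $p$ has degree $2(p+\nu(\bj)-\nu(\bk))$ modulo $4$. So every graded module admits a parity grading. Moreover, $\deg+2\nu+2p$ is constant modulo $4$ on an indecomposable supermodule, so its graded submodules are supermodules. This proves the first claim. The dual of $L(\bi)$ is irreducible with largest word $\bi$. Since the coefficient of $\bi$ is bar-invariant, the dual is $L(\bi)$.

The congruence also shows that the supercharacters of $\Delta(\bi)$ and $L(\bi)$ arise from their characters by the substitution $q\mapsto\sqrt{-1}\,q$, $\bj\mapsto(-1)^{\nu(\bj)}\bj$, up to a common fourth root of unity. This substitution turns the involution $q\mapsto q^{-1}$ into $q\mapsto-q^{-1}$. It therefore turns \eqref{eq-dcb} into the conditions of \cite[Theorem 7.11]{CHW}, which have a unique solution even over $\Z[\sqrt{-1}]$.
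\end{proof}

\section{Representations in rank two}\label{sec-two}

\begin{Prop}\label{prop-two}
If $n\le2$, then $\ch_qL(\bi)=\ch_qL^+(\bi)=b^*_\bi$ for all $\bi\in\mathcal W^+$.
\end{Prop}

\begin{proof}
We may take $n=2$. The argument is the same for both algebras. Put $\phi_\bj=\bj$ for $\bj=1,2,12,21,212$, and $\phi_\bj=[2]\,\bj$ for $\bj=122,221,1221$. These are characters of modules: an adjacent pair $22$ carries the two-dimensional nilHecke module, and all other variables and crossings act by zero. By \cite{RZ,Cal}, the elements of $\B^*$ are, up to powers of $q$, the monomials in $\phi_{212}$, $\phi_{1221}$ and two neighbors in the cycle
\[ \phi_1,\ \phi_{21},\ \phi_{221},\ \phi_2,\ \phi_{122},\ \phi_{12}. \]
Thus $b^*_\bi=\ch_qV$ for an induced module $V$, and we must show that $V$ is irreducible. It suffices to show that $\ch_1L$ is proportional to $\ch_1V$ for every composition factor $L$, because $\ch_1V$ is a primitive vector of the integral form. By the symmetry of reversing words, we need only treat the first three pairs of neighbors.

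The elements $\mathsf x_1(a)\mathsf x_2(b)\mathsf x_1(c)\mathsf x_2(d)$ are dense in $N$. On them,
\[ \phi_1=a+c,\quad \phi_2=b+d,\quad \phi_{21}=bc,\quad\phi_{221}=b^2c,\quad\phi_{212}=bcd,\quad\phi_{1221}=ab^2c. \]
By \eqref{eq-chart}, characters of modules have nonnegative coefficients in $a,b,c,d$. Hence every monomial of $\ch_1L$ occurs in $\ch_1V$. This settles the pair $\phi_{21},\phi_{221}$.

For the pair $\phi_1,\phi_{21}$, write $\ch_1V=u\phi_1^r$ with $u$ a monomial in $\phi_{21},\phi_{212},\phi_{1221}$. Then $\ch_1L$ is $u$ times a form of degree $r$ in $a$ and $c$, so that
\[ \ch_1L=u\sum_{j=0}^r\lambda_j\,(\phi_{1221}/\phi_{221})^j\,\phi_1^{r-j}. \]
At $\mathsf x_2(1)\mathsf x_1(-4)\mathsf x_2(1)\mathsf x_1(1)$ the function $\phi_{221}$ vanishes, and $u\phi_1\phi_{1221}$ does not. Since $\ch_1L$ is regular, $\lambda_j=0$ for $j>0$. For the pair $\phi_{221},\phi_2$, use in the same way $d=\phi_{212}/\phi_{21}$ and the point $\mathsf x_2(1)\mathsf x_1(-2)\mathsf x_2(1)\mathsf x_1(1)$, where $\phi_{21}$ is the only one of the six functions that vanishes.
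\end{proof}

\section{Representations with at most three odd letters}\label{sec-three}

In this section $\operatorname{char}\K=0$ and $n\ge2$. We put $v=q^2$ and $w_a=x_a^2$.

\subsection{Auxiliary algebras}
Let $J\subset\{1,\dots,m-1\}$, and let $S_J\subset S_m$ be generated by the $s_a$ with $a\in J$. A word is \emph{$J$-thick} if its $a$-th and $(a+1)$-st letters $n$ are adjacent for all $a\in J$.

Let $A\subset\cH^-(\alpha)$ be generated by the $e(\bj)$, the $y_{i,a}$, the $w_a$, and all crossings except those of two letters $n$. It commutes with every $x_a$, and acts faithfully on the polynomials in $y$ and $w$. Let $\partial^w_a$ be the ordinary divided difference in $w_a,w_{a+1}$. Define $A_J$ to be the algebra of operators on these polynomials generated by $A$ and the $\partial_a^we(\bj)$, where $a\in J$ and $\bj$ is $\{a\}$-thick.

Form a tree from the path $1,\dots,n-1$ by attaching to $n-1$ one new vertex for each $S_J$-orbit in $\{1,\dots,m\}$. Let $R_J$ be its KLR algebra, with all degrees doubled. Recolor the $a$-th letter $n$ of each word by the orbit of $a$, and call the resulting words \emph{ordered}. A reduced diagram between ordered words has no crossing of two different new colors. Hence the polynomial representation identifies $A_J$ with $eR_Je$, where $e$ is the sum of the idempotents of the ordered words.

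The self-dual indecomposable projective $R_J$-modules give the canonical basis \cite{VV,Rou}. Therefore those of $A_J$ satisfy
\begin{equation}\label{eq-mixed}
(X,X')\in\delta_{X,X'}+v\N[[v]].
\end{equation}
Let $\mathcal B$ be the set of these modules for $A=A_\emptyset$. We also regard them as $R_\emptyset$-modules. The group $S_m$ acts on $R_\emptyset$ by permuting the new vertices, so $(F,\sigma G)$ is defined for $F,G\in\mathcal B$ and $\sigma\in S_m$. Let $\Phi$ and $\Phi_J$ denote extension of scalars from $A$ to $\cH^-(\alpha)$ and to $A_J$. They preserve self-duality.

\begin{Lem}\label{lem-forms}
For $F,G\in\mathcal B$, we have
\begin{align*}
(\Phi F,\Phi G)&=(1+v)^m\sum_{\sigma\in S_m}v^{-\ell(\sigma)}(F,\sigma G),\\
(\Phi_JF,\Phi_JG)&=\sum_{\sigma\in S_J}v^{-2\ell(\sigma)}(F,\sigma G).
\end{align*}
\end{Lem}

\begin{proof}
First replace $F$ and $G$ by $e(\bj)A$ and $e(\bk)A$. Sort the permutations in the basis theorem by their effect $\sigma$ on the letters $n$. A crossing of two such letters has degree $0$ in $R_\emptyset$, degree $-2$ in $\cH^-$, and degree $-4$ in $A_J$. The algebra of the $x_a$ is free of graded rank $(1+v)^m$ over $\K[w]$. The formulas follow in this case.

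It remains to show that each $F\in\mathcal B$ is a linear combination of ordered words. Let $S$ be the irreducible $R_\emptyset$-module dual to $F$. Choose a letter $i$ which ends a word of $S$ and is either an old vertex or the last new vertex; the last letter of an ordered word of $S$ will do. Let $r$ be maximal with $e_i^rS\ne0$. By \cite{KL}, $S$ is a quotient of $S'\circ L(i^r)$ with $S'$ irreducible, and the projective $F'$ dual to $S'$ satisfies
\[ F'\theta_i^{(r)}=F+(\text{indecomposables with larger }r). \]
Deleting letters from an ordered word of $S$ shows that $S'$ has an ordered word. So all terms in the equation are summands of ordered words. We conclude by induction on the length of the words and, for fixed $i$, descending induction on $r$.
\end{proof}

We call $F\in\mathcal B$ \emph{$J$-thick} if a shift of it is a summand of $e(\bj)A$ for a $J$-thick word $\bj$.

\begin{Lem}\label{lem-thick}\hfill
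\begin{enumerate}
\item Let $F$ be $J$-thick. Then $\sigma F\cong F$ for $\sigma\in S_J$. For $a\in J$, the operator $\partial_a$ acts on $\Phi F$, and $\partial^w_a$ acts on $\Phi_{J'}F$ if $a\in J'$; the nilHecke relations hold. Moreover $\End(F)=\K[w]\otimes_{\K[w]^{S_J}}C_F$ for a subalgebra $C_F$ commuting with these operators.
\item For $G,G'\in\mathcal B$, every map $\Phi G\to\Phi G'$ is a sum of composites
\[ p\,g_0\,\partial_{a_1}\,g_1\cdots\partial_{a_l}\,g_l .\]
Here $p$ is a monomial in the $x_a$, the expression $s_{a_1}\cdots s_{a_l}$ is reduced, $\partial_{a_j}$ acts on $\Phi F_j$ for an $\{a_j\}$-thick $F_j\in\mathcal B$, and the $g_j$ are maps of $A$-modules. The same holds for $\Phi_J$, with $p=1$ and the operators $\partial^w_a$, $a\in J$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\bj$ be $J$-thick. In a basis of $e(\bj)Ae(\bj)$, we may choose diagrams in which the strands of each $S_J$-orbit travel as one bundle. The resulting operators involve the $w_a$ only through $S_J$-invariant polynomials. Thus $e(\bj)Ae(\bj)=\K[w]\otimes_{\K[w]^{S_J}}C$, where $C$ is the subalgebra of $S_J$-invariant operators. For $a\in J$, these operators commute with $\partial_a$, with $\partial_a^w$, and with the invertible crossing of the $a$-th and $(a+1)$-st new colors in $R_\emptyset$.

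The two algebras have the same quotient modulo their polynomials in $w$ of positive degree, which are central. Hence primitive homogeneous idempotents of $C$ stay primitive, and every indecomposable summand of $e(\bj)A$ is cut out by one of them, up to isomorphism. This proves (1). For (2), take an element of the basis of $\cH^-(\alpha)$ or $A_J$, and insert such a decomposition of the identity at each crossing of two letters $n$.
\end{proof}

\subsection{Splitting of projective modules}
Assume that $m=3$, and call $F\in\mathcal B$ \emph{full} if it is $\{1,2\}$-thick. Put $h(F)=3$ if $F$ is full, $h(F)=2$ if it is $\{1\}$-thick or $\{2\}$-thick but not full, and $h(F)=1$ otherwise. By \eqref{eq-split}, $\Phi F\cong[h(F)]!\,Y_F$ with $Y_F$ self-dual.

For $F$ full and $G$ not full, write $(F,G)=\mu_{F,G}\,v+O(v^2)$. We have $\sum_{\sigma\in S_3}v^{-\ell(\sigma)}=q^{-3}[3]!$. So, for $F,F'$ full and $G$ not full, Lemmas \ref{lem-forms} and \ref{lem-thick} give
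\begin{equation}\label{eq-full}
(Y_F,Y_{F'})=\delta_{F,F'}+O(v),\qquad (Y_F,\Phi G)=\mu_{F,G}\,q^{-1}+O(q).
\end{equation}

\begin{Lem}\label{lem-typeA}
If $G\in\mathcal B$ is not full, then
\[ \sum_{\sigma\in S_3}v^{-2\ell(\sigma)}(G,\sigma G)=v^{-4}\sum_{F\text{ full}}\mu_{F,G}^2+O(v^{-3}). \]
In particular, $G$ is not both $\{1\}$-thick and $\{2\}$-thick.
\end{Lem}

\begin{proof}
For $J=\{1,2\}$, the algebra $A_J$ is the KLR algebra of type $A_n$. In this type, the monomials along the reduced word $(1)(21)\cdots(n\cdots1)$ span Lusztig's algebra. The letter $n$ occurs only once in this word, so every indecomposable projective $A_J$-module is a summand of a $J$-thick word.

For $F$ full, write $\Phi_JF\cong[3]_v!\,Z_F$ as in \eqref{eq-split}. Lemma \ref{lem-forms} gives $(Z_F,Z_{F'})=\delta_{F,F'}+O(v)$, so the $Z_F$ are exactly the self-dual indecomposable projectives. It also gives $(Z_F,\Phi_JG)=v^{-3}(F,G)$. Hence $Z_F$ has multiplicity $\mu_{F,G}v^{-2}+O(v^{-1})$ in $\Phi_JG$. Computing $(\Phi_JG,\Phi_JG)$ yields the formula. If $G$ were $\{1\}$-thick and $\{2\}$-thick, it would be $S_3$-invariant, and the left side would contain $v^{-6}$.
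\end{proof}

\begin{Lem}\label{lem-key}
Let $F$ be full and $G$ not full. Every nonzero homogeneous map $Y_F\to Y_G$ of degree at most $0$ is a split injection.
\end{Lem}

\begin{proof}
Let $g:F\to G$ be nonzero of degree $2$. Choose $a$ such that $G$ is not $\{a\}$-thick, and put $J=\{a\}$. We first find $g':G\to F$ of degree $2$ with $g'g\notin C_F$.

By \eqref{eq-mixed} and Lemma \ref{lem-thick}(2), $\Phi_JG$ has no endomorphism of negative degree, since $g_0\partial^w_ag_1$ has degree at least $2-4+2$. Being self-dual, $\Phi_JG$ is therefore a sum of unshifted self-dual indecomposables. Write $\Phi_JF\cong(v+v^{-1})Y$ and $\partial^w_a=\iota\pi$. Then $(Y,Y)=(F,F)/(1+v^2)$, so $Y$ is indecomposable.

The map $g$ commutes with the $w$'s, and $\partial_a^ww_{a+1}-w_a\partial_a^w=1$. Hence $g\partial^w_a\ne0$, and $g\iota$ is a nonzero map of degree $0$. By \eqref{eq-mixed} it has a left inverse $\rho$. The map $\iota\rho:\Phi_JG\to\Phi_JF$ has degree $-2$, and $\partial_a^w$ spans $\End(\Phi_JF)$ in degree $-4$. So Lemma \ref{lem-thick}(2) shows that $\iota\rho=\partial^w_ag'$ with $g'$ of degree $2$. Now
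\[ \partial_a^w\,g'g\,\partial^w_a=\iota\rho g\iota\pi=\partial_a^w\ne0. \]
Since $(\partial^w_a)^2=0$, the element $g'g$ does not commute with $\partial^w_a$. By Lemma \ref{lem-thick}(1) for $\{1,2\}$, we conclude that
\[ g'g=\kappa+\lambda_1w_1+\lambda_3w_3,\qquad \kappa\in C_F,\quad(\lambda_1,\lambda_3)\in\K^2\setminus\{0\}. \]

We now pass to $\cH^-(\alpha)$, and write $\partial_{\max}=\iota\pi$ on $\Phi F$, with $\iota,\pi$ of degree $-3$. The odd operator $\partial_{\max}$ kills $x_1,x_3,x_1^3,x_3^3$, and sends $x_1x_3^2$ and $x_3x_1^2$ to $-1$. Hence
\[ \partial_{\max}\,x_1g'g\,\partial_{\max}=-\lambda_3\partial_{\max},\qquad
\partial_{\max}\,x_3g'g\,\partial_{\max}=-\lambda_1\partial_{\max}. \]
So a multiple of $\pi x_1g'$ or of $\pi x_3g'$ is a left inverse of $g\iota:Y_F\to\Phi G$.

In particular, $g\mapsto g\iota$ is injective. By \eqref{eq-full}, its image contains all maps $Y_F\to\Phi G$ of degree at most $0$. This proves the lemma if $h(G)=1$. If $h(G)=2$, compose the given map with the split injection $Y_G\to\Phi G$ of degree $-1$.
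\end{proof}

\begin{Thm}\label{thm-three}
Let $\operatorname{char}\K=0$. If $\bi\in\mathcal W^+$ has at most three odd letters, then $\ch_qL(\bi)=\ch_qL^+(\bi)=b^*_\bi$.
\end{Thm}

\begin{proof}
We show that $(P,P)\in1+q\N[[q]]$ for every self-dual indecomposable projective $\cH^-(\alpha)$-module $P$. Then $P\in\pm\B$ by Lemma \ref{lem-norm}, so $\ch_qL(\bi)\in\pm\B^*$. The largest word and its coefficient identify this element as $b_\bi^*$.

Suppose $m=3$. Each $P$ is a shift of a summand of some $Y_G$. For $G$ full, the claim is \eqref{eq-full}. Otherwise write $Y_G=Y'\oplus Y''$, where $Y''$ collects the summands which are shifts of $Y_F$ with $F$ full. Both parts are self-dual. By Lemma \ref{lem-key} and the symmetry of the form,
\begin{equation}\label{eq-pos}
\Hom(Y_F,Y')\text{ and }\Hom(Y',Y_F)\text{ lie in positive degrees for $F$ full.}
\end{equation}
It is enough to show that the endomorphisms of $Y'$ of degree at most $0$ are scalars.

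Let $h(G)=1$. Consider a composite $\Phi G\to\Phi G$ as in Lemma \ref{lem-thick}(2), with $l\ge1$ and no $F_j$ full. By Lemma \ref{lem-typeA}, consecutive terms of $G,F_1,\dots,F_l,G$ are distinct. So the composite has degree at least $2(l+1)-2l>0$. Thus an endomorphism of $\Phi G$ of degree at most $0$ is a scalar plus a sum of maps factoring through modules $Y_F$ with $F$ full. By \eqref{eq-pos}, the latter have zero component in $\End(Y')$.

Let $h(G)=2$, and suppose that $G$ is $\{1\}$-thick; the other case is symmetric. Then $(G,\sigma G)$ equals $\gamma_0=(G,G)$ for $\sigma=1,s_1$, and takes a common value $\gamma_1$ on the other four permutations. The left side in Lemma \ref{lem-typeA} is $(1+v^{-2})\gamma_0+v^{-2}(1+v^{-2})^2\gamma_1$. Hence $\gamma_1=v^2\sum_F\mu_{F,G}^2+O(v^3)$, and Lemma \ref{lem-forms} gives
\[ (Y_G,Y_G)=(1+v)^2\gamma_0+v^{-2}(1+v)^3\gamma_1=1+\sum_F\mu_{F,G}^2+O(v). \]
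On the other hand, $(Y_F,Y_G)=\mu_{F,G}+O(q)$ by \eqref{eq-full}. With \eqref{eq-pos} and self-duality, this shows that $Y''\cong\bigoplus_FY_F^{\oplus\mu_{F,G}}$. So $\End(Y')$ has dimension at most one in degrees at most $0$, as required.

For $m\le2$, define $h$ and $Y_G$ in the same way, with no full modules. The argument for $h(G)=1$ is unchanged, and for $h(G)=2$ we have $(Y_G,Y_G)=(1+v)(G,G)$. Finally, the whole section applies to $\cH^+$, up to signs in the proof of Lemma \ref{lem-key}.
\end{proof}

\section{Imaginary representations}\label{sec-imag}

Until the main theorem, we take $n=3$ and allow any $\K$ with $\operatorname{char}\K\neq2$. For $k=a+b$, put
\begin{gather*}
\beta=\alpha_1+2\alpha_2+2\alpha_3,\qquad \bi_k=(233)^k(12)^k,\qquad
P_k=\theta_2^{(k)}\theta_1^{(k)}\theta_3^{(2k)}\theta_2^{(k)},\\
T_{a,b}=\theta_2^{(a)}\theta_1^{(a)}\theta_3^{(2a)}\theta_2^{(k)}\theta_1^{(b)}\theta_3^{(2b)}\theta_2^{(b)}.
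\end{gather*}
Let $\binom ka_t=\sum_\lambda t^{|\lambda|}$, summed over the partitions in an $a\times b$ rectangle. Then $\binom ka_{-1}$ is $0$ if $a$ and $b$ are odd, and is $\binom{\lfloor k/2\rfloor}{\lfloor a/2\rfloor}$ otherwise.

\subsection{Norms and resultants}

\begin{Lem}\label{lem-mono}
We have $(P_k,T_{a,b})\in1+q\N[[q]]$ and $(T_{a,a},T_{a,a})\in\N[[q]]$. The projective module $P_k$ is indecomposable and dual to $L(\bi_k)$.
\end{Lem}

\begin{proof}
We use \eqref{eq-form}. For $(P_k,T_{a,b})$, only the entries of color $2$ can vary. They form a matrix
\[ \begin{pmatrix}a-r&b+r-s&s\\ r&a-r+s&b-s\end{pmatrix},\qquad\text{and}\quad D=4(ar+bs+r^2-rs+s^2). \]
This is positive unless $r=s=0$. For $(T_{a,a},T_{a,a})$, the entries of colors $2$, $1$, $3$ form matrices
\[ \begin{pmatrix}a-r&r-g&g\\ r-h&2a-d&s-g\\ h&s-h&a-s\end{pmatrix},\quad
\begin{pmatrix}a-e&e\\ e&a-e\end{pmatrix},\quad
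\begin{pmatrix}2a-f&f\\ f&2a-f\end{pmatrix}, \]
where $d=(r-g)+(s-h)\ge0$. Expanding gives
\[ D=(2e-d)^2+2(f-d)^2+(r-s)^2+2(g-h)^2+(g+h)(2d+g+h)\ge0. \]

Since $P_k=T_{k,0}$, the first formula shows that $P_k$ is indecomposable. By Frobenius reciprocity, $L(\bi_k)$ contains a shift of $L(233)^{\circ k}\boxtimes L(12)^{\circ k}$, which is irreducible by \cite{CL}. So it has the word $2^k3^{2k}1^k2^k$, and pairs nontrivially with $P_k$.
\end{proof}

For finite sets of commuting variables, write $\Res(S,S')=\prod_{s\in S,\,s'\in S'}(s-s')$. The first identity below is a classical one of Sylvester. The second is where the spin algebra departs from the ordinary one.

\begin{Lem}\label{lem-res}
Let $U,U'$ be sets of central indeterminates with $|U|=b$ and $|U'|=a$. For commuting $y_1,\dots,y_k$ and anticommuting $x_1,\dots,x_{2k}$, we have
\begin{align}
\partial_{a|b}\big(\Res(U,y_{\le a})\Res(U',y_{>a})\big)&=\pm\Res(U,U'),\label{eq-even}\\
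\partial_{2a|2b}\big(\Res(U,x^2_{\le 2a})\Res(U',x^2_{>2a})\big)&=\pm\Res(U,U')\Res(U,-U').\label{eq-odd}
\end{align}
For commuting $x_i$, the left side of \eqref{eq-odd} is $\pm\Res(U,U')^2$.
\end{Lem}

\begin{proof}
We prove \eqref{eq-odd}. Write its left side as $\Psi=\partial_{2a|2b}F$. Since $F$ commutes with the divided differences inside the two blocks, $\Psi=\pm\partial_{\max}(Fx^\delta)$, where $x^\delta$ is the product of the staircase monomials of the blocks. In $Fx^\delta$, every $x_i$ has degree at most $2k-1$.

The operator $\partial_i$ lowers by one a common bound for the degrees in $x_i$ and $x_{i+1}$, and does not raise the other degrees. Compute $\partial_{\max}$ by applying $\partial_1,\dots,\partial_{2k-1}$, then $\partial_1,\dots,\partial_{2k-2}$, and so on. We see that $\Psi$ does not involve $x_1$. As $\partial_1\Psi=0$, it does not involve $x_2$ either, and so on. Thus $\Psi$ is a polynomial in $U,U'$ alone, homogeneous of degree $2ab$.

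Let $u\in U$ and $u'\in U'$. If $u=u'$, the central element $\prod_i(u-x_i^2)$ divides $F$, and hence $\Psi$. Therefore $\Psi$ vanishes for $u=u'$.

Next suppose $u'=-u$. For a scalar $z$, the matrices
\[ x_1=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad x_2=\begin{pmatrix}0&-z\\1&0\end{pmatrix},\qquad\partial_1=\begin{pmatrix}0&1\\0&0\end{pmatrix} \]
define a supermodule $V(z)$ over the odd nilHecke algebra on two strands, with $(x_1^2,x_2^2)=(z,-z)$. Over a field of rational functions, form $V=V(z_1)\circ\cdots\circ V(z_k)$, where $z_1=u$ and the other $z_j$ are new indeterminates. The sequences of eigenvalues of the $x_i^2$ on $V$ are the shuffles of the pairs $(z_j,-z_j)$. These shuffles are distinct, so the $x_i^2$ act semisimply. In each of them, $u$ precedes $u'$. Hence $u$ is in the first block or $u'$ is in the second, and $F$ acts by zero on $V$. But $\partial_{2a|2b}F\partial_{\max}=\Psi\partial_{\max}$ in the algebra, and $\partial_{\max}V\ne0$. So $\Psi$ vanishes for $u'=-u$.

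By degree, $\Psi$ is a constant multiple of $\Res(U,U')\Res(U,-U')$. The coefficient of $\prod_{u\in U}u^{2a}$ in $\Psi$ is $\pm\partial_{\max}(x_2x_3^2\cdots x_{2k}^{2k-1})=\pm1$, which proves \eqref{eq-odd}. The same argument, without the case $u'=-u$, proves \eqref{eq-even}. The last assertion is \eqref{eq-even} for the sets of all square roots of the elements of $U$ and $U'$.
\end{proof}

\subsection{Weight multiplicities}

\begin{Prop}\label{prop-mult}
The number $\langle T_{a,b},\ch_qL(\bi_k)\rangle$ is $1$ if $\binom ka_{-1}\ne0$ in $\K$, and is $0$ otherwise. The same holds for $L^+(\bi_k)$ with $\binom ka$ in place of $\binom ka_{-1}$.
\end{Prop}

\begin{proof}
We must find the graded multiplicity of $P=P_k$ in $T=T_{a,b}$. By Lemma \ref{lem-mono}, there are no maps of negative degree between $P$ and $T$. The maps $\varphi:P\to T$ and $\varphi':T\to P$ of degree $0$ are unique up to scalars. So the multiplicity is $1$ if $\varphi'\varphi\ne0$, and $0$ otherwise.

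Let $\bp$ and $\bt$ be the words underlying $P$ and $T$. Let $\partial_\bp=\iota_P\pi_P$ and $\partial_\bt=\iota_T\pi_T$ be the products of the longest operators of their blocks. The lowest components of $e(\bt)\cH^-e(\bp)$ and $e(\bp)\cH^-e(\bt)$ are spanned by $\iota_T\varphi\pi_P$ and $\iota_P\varphi'\pi_T$. They are also spanned by the basis elements of the longest permutation in the double coset $r=s=0$ and of its inverse. We may take these to be
\[ \rho=\partial_{\rm mid}\,\gamma\,\partial_\bp,\qquad\rho'=\partial_{\rm bl}\,\gamma'\,\partial_\bt. \]
Here $\gamma$ takes $\bp$ to $\bt$ without crossing equal letters, and $\gamma'$ is its reverse. The operator $\partial_{\rm mid}$ is $\partial_{b|a}$ on the middle block of $\bt$. The operator $\partial_{\rm bl}$ is the product of $\partial_{a|b},\partial_{a|b},\partial_{2a|2b},\partial_{a|b}$ on the four blocks of $\bp$.

Choose a monomial $f$ with $\partial_\bt(f)=\pm1$, so that $\pi_Tf\iota_T=\pm1$. Then $\rho'f\rho=c\,\partial_\bp$ for a scalar $c$, and $\varphi'\varphi\ne0$ if and only if $c\ne0$.

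Denote the variables of the four blocks of $\bp$ by $u_i$, $y_i$, $x_i$, $u'_i$. Put $U=\{u_{a+1},\dots,u_k\}$ and $U'=\{u'_1,\dots,u'_a\}$; together they are the variables of the middle block of $\bt$. Up to sign, $\gamma'$ and $\gamma$ act as multiplication by
\[ Q(U)=\Res(U,y_{\le a})\Res(U,x^2_{\le2a}),\qquad Q'(U')=\Res(U',y_{>a})\Res(U',x^2_{>2a}), \]
respectively. Apply $\rho'f\rho$ to a polynomial which $\partial_\bp$ sends to $1$. The polynomial $\partial_{\rm mid}Q'(U')$ commutes with $\partial_\bt$, so
\[ c=\pm\partial_{\rm bl}\big(Q(U)\,\partial_{\rm mid}Q'(U')\big)
=\pm\partial_{\rm bl}\sum_{S}\frac{Q(U)\,Q'(S)}{\Res(S^c,S)}, \]
where $S$ runs over the subsets of $U\cup U'$ of size $a$.

By \eqref{eq-even}, the operator in the $y_i$ replaces the factors involving $y$ by $\pm\Res(U,S)$. This vanishes unless $S=U'$, and then it cancels the denominator. By \eqref{eq-odd}, the operator in the $x_i$ then leaves $\pm\Res(U,U')\Res(U,tU')$, with $t=-1$. For $\cH^+$ we get the same expression with $t=1$.

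The two remaining operators extract, up to sign, the coefficient of the product of Schur polynomials $s_{(a^b)}(U)s_{(b^a)}(U')$. For $\lambda\subset(a^b)$, let $\tilde\lambda$ be the transpose of its complement. The dual Cauchy identity reads
\[ \Res(U,tU')=\sum_{\lambda\subset(a^b)}(-t)^{ab-|\lambda|}s_\lambda(U)s_{\tilde\lambda}(U'). \]
The rectangle occurs in $s_\lambda s_\nu$ only when $\nu$ is the complement of $\lambda$, and then once. Hence $c=\pm\sum_\lambda t^{|\lambda|}=\pm\binom ka_t$.
\end{proof}

\subsection{Characters}
There is a module $M$ with
\[ \ch_qM=[2]\,(21332+23132+23312). \]
Each word space is the two-dimensional nilHecke module for the two letters $3$. The crossings of $1$ and $3$ identify the word spaces, and the even variables and the crossings involving $2$ act by zero. The relations hold because $x_1^2=x_2^2=0$ on $M$ and no word has a factor $(i,i\pm1,i)$.

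Put $\mu=\ch_1M$. The root $\beta$ is the highest root of $\mathfrak{so}_7$. Let $z\in\C[N]$ be the matrix coefficient between the lowest and highest vectors of the adjoint representation, normalized by $\langle T_{1,1},z\rangle=1$. Let $\mathcal Z_k$ be the space of elements of $\f^*$ of weight $k\beta$ all of whose words begin and end with $2$. For an element $\phi$ of weight $k\beta$, put
\[ \chi(\phi)=\sum_{a+b=k}\langle T_{a,b},\phi\rangle\,\xi^a\eta^b. \]

\begin{Lem}\label{lem-chi}
The elements of $\C[N]$ of weight $k\beta$ whose words begin and end with $2$ have the basis $\mu^{k-2j}z^j$, $0\le j\le k/2$, and
\[ \chi(\mu^{k-2j}z^j)=(\xi+\eta)^{k-2j}(\xi\eta)^j. \]
The map $\chi$ is injective on $\mathcal Z_k$.
\end{Lem}

\begin{proof}
Such a function is invariant under $\mathsf x_1$ and $\mathsf x_3$ on both sides. So it is determined by its restriction to the unipotent radical for the Levi subgroup $GL_2\times SO_3$, whose Lie algebra is $(\C^2\otimes\C^3)\oplus\C$. The restriction is a highest weight vector under conjugation. It is $SL_2\times SO_3$-invariant, because $(\beta,\alpha_1)=(\beta,\alpha_3)=0$. The $SL_2$-invariants of $\C^2\otimes\C^3$ are the polynomials on $\Lambda^2\C^3$, on which the $SO_3$-invariants are generated by a quadratic form. The ring of invariants thus has two generators, of weights $\beta$ and $2\beta$. So the space in question has dimension at most $\lfloor k/2\rfloor+1$.

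It contains the functions $\mu^{k-2j}z^j$. Evaluate them on
\[ \mathsf x_2(t_1)\mathsf x_1(t_2)\mathsf x_3(t_3)\mathsf x_2(t_4)\mathsf x_1(t_5)\mathsf x_3(t_6)\mathsf x_2(t_7), \]
and put $\xi=t_1t_2t_3^2$ and $\eta=t_5t_6^2t_7$. By \eqref{eq-chart},
\[ \mu=t_4(\xi+\eta)+t_1t_7(t_2+t_5)(t_3+t_6)^2. \]
The word $2132132$ is reduced and takes $\beta$ to $-\beta$, so $z$ is the extremal monomial $t_4^2\xi\eta$. The coefficient of $t_4^k$ now gives the formula for $\chi$, and with it linear independence. Finally, a nonzero element of $\mathcal Z_k$ can be rescaled to have a nonzero value at $q=1$, so $\chi$ does not kill it.
\end{proof}

\begin{Thm}\label{thm-family}
Define the polynomial $F_k$ by
\[ F_k(\xi+\eta,\xi\eta)=\sum_{\binom ka_{-1}\ne0\text{ in }\K}\xi^a\eta^{k-a}. \]
Then $\ch_qL(\bi_k)$ is the unique element of $\mathcal Z_k$ with this image under $\chi$, and $\ch_1L(\bi_k)=F_k(\mu,z)$. The same holds for $L^+(\bi_k)$ with ordinary binomial coefficients.
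\end{Thm}

\begin{proof}
The module $M^{\circ k}$ has the word $2^k1^k3^{2k}2^k$. By Lemma \ref{lem-mono}, a shift of $L(\bi_k)$ is one of its composition factors. Hence $\ch_qL(\bi_k)\in\mathcal Z_k$. Now apply Proposition \ref{prop-mult} and Lemma \ref{lem-chi}. The argument for $\cH^+$ is the same.
\end{proof}

\begin{Cor}\label{cor-fail}
Let $a$ be odd. Then $\ch_1L(\bi_{2a})$ is not the value at $q=1$ of any element of $\B^*$. Moreover $\ch_1L(\bi_2)=\mu^2-2z$, while $\ch_1L^+(\bi_2)=\mu^2-z$.
\end{Cor}

\begin{proof}
By Lemmas \ref{lem-norm} and \ref{lem-mono}, $P_{2a}\in\pm\B$, and its coefficient in $T_{a,a}$ is $1$. So an element of $\B^*$ which pairs nontrivially with $P_{2a}$ has the same pairing with $T_{a,a}$. For $L(\bi_{2a})$ these pairings are $1$ and $0$, since $\binom{2a}a_{-1}=0$. The last assertion is the case $k=2$ of Theorem \ref{thm-family}.
\end{proof}

\begin{Rmk}
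The coefficients of the words in $\mu$ and $z$ add up to $6$ and $168$. Thus $\dim L(\bi_2)=8736$ and $\dim L^+(\bi_2)=8904$. The character of $L^+(\bi_2)$ agrees with Leclerc's computation of the square of his imaginary vector in type $B_3$ \cite{Lec2}. Since $\binom{2p}2_{-1}=p$, the character of $L(\bi_{2p})$ in characteristic $p$ differs from that in characteristic zero, for every odd prime $p$.
\end{Rmk}

We can now combine the preceding results.

\begin{Thm}\label{thm-main}
Let $\operatorname{char}\K=0$, $n\ge1$ and $m\ge0$. Let $\bi$ run over the dominant words for $osp(1|2n)$ with exactly $m$ odd letters. The following are equivalent:
\begin{enumerate}
\item $\ch_qL(\bi)=b^*_\bi$ for all such $\bi$;
\item $\ch_1L(\bi)=b^*_\bi|_{q=1}$ for all such $\bi$;
\item $\ch_qL(\bi)=\ch_qL^+(\bi)$ for all such $\bi$;
\item $n\le2$ or $m\le3$.
\end{enumerate}
When they hold, the graded multiplicity of $L(\bj)$ in $\Delta(\bi)$ is the coefficient of $b^*_\bj$ in $E^*_\bi$.
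\end{Thm}

\begin{proof}
By Proposition \ref{prop-two} and Theorem \ref{thm-three}, (4) implies the other three conditions. The last assertion follows from (1) and $\ch_q\Delta(\bi)=E^*_\bi$.

Suppose that $n\ge3$ and $m\ge4$, and write $\bi_2$ in the letters $n-2,n-1,n$. No word of $L(\bi_2)$ ends with $n$. By Theorem \ref{thm-cat}, there is a dominant word $\bi$ with $m$ odd letters such that $e_n^{\rm top}\ch_qL(\bi)=\ch_qL(\bi_2)$. The operation $e_n^{\rm top}$ preserves $\B^*$, hence also its specialization at $q=1$, and it preserves the set of characters of the modules $L^+(\bj)$. By Corollary \ref{cor-fail}, the character of $L(\bi_2)$ lies in none of these sets. Therefore (1), (2) and (3) all fail for $\bi$.
\end{proof}

\end{document}
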